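\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Ri}{\operatorname{Ri}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\title{Short proofs for exceptional and modern intervals of the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Rognerud's theorems on the exceptional, new and infinitely modern intervals of the Tamari lattice, by looking at the endpoints of subtrees. For the exceptional intervals, the description by noncrossing partitions is obtained without counting, and the description in the dendriform operad by one induction. The characterization of the new intervals comes from a two-condition test for being a subtree. Finally, we sort the left ends of the subtrees of the lower tree and the right ends of the subtrees of the upper tree. This is a bijection from the infinitely modern intervals to the chains $J_1\subseteq\dots\subseteq J_n$ of intervals of $\{1,\dots,n\}$ with $|J_s|\geqslant s$, and such a chain spells out a ternary tree.
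\end{abstract}

\section{Introduction}

The Tamari lattice $\Tam_n$ orders the binary trees of size $n$ by rotation. Its intervals were counted by Chapoton \cite{chapoton_interval}, and Ch\^atel and Pons \cite{pons_chatel} encoded them by partial orders on $\{1,\dots,n\}$ called interval-posets. Rognerud \cite{rognerud} singled out three families of interval-posets, the \emph{exceptional}, \emph{modern} and \emph{infinitely modern} ones. The first and the last are both counted by the number of ternary trees with $n$ inner vertices,
\[
\frac{1}{2n+1}\binom{3n}{n}.
\]
His article has four main results, and we reprove all of them in full. No statement of \cite{rognerud} is assumed. We rely on the two standard descriptions of the Tamari order and its intervals recalled in Section~\ref{sec_conv}, on reverse Polish notation, and on Chapoton's definition of the image of a noncrossing tree in the dendriform operad.

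Section~\ref{sec_exc} treats the exceptional intervals. They are the images of noncrossing trees in the dendriform operad (Theorem~\ref{theo_dend}), and they are the intervals coming from the lattice of noncrossing partitions (Theorem~\ref{theo_nc}). These are Theorems 3.6 and 3.11 of \cite{rognerud}. There, the first is deduced from the work of Chapoton, Hivert, Novelli and Thibon \cite{chnt} through linear extensions and multi-residues. We replace this by the induction familiar from the hook length formula for forests. One direction of the second is obtained in \cite{rognerud} by comparing two enumerations. Here both directions are read from one equation.

Section~\ref{sec_new} characterizes Chapoton's new intervals and puts them in bijection with the modern interval-posets (Theorem~\ref{theo_new}). This covers Theorems 4.10 and 4.18 and Corollary 4.17 of \cite{rognerud}, where the proof follows the Ch\^atel--Pons bijection through forests in a series of lemmas. We observe that the three forbidden configurations are the three cases of a single test for a common subtree. A form of the characterization in terms of bracket vectors is used by Fang \cite{fang}.

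Section~\ref{sec_inf} counts the infinitely modern interval-posets (Theorem~\ref{theo_inf}, which contains Theorem 5.7 of \cite{rognerud}). We know of two earlier proofs. Rognerud constructs insertion and deletion maps on interval-posets and derives a three-parameter recurrence, which had been solved by Aval \cite{aval}. Fang, Fusy and Nadeau \cite{ffn} send all Tamari intervals to meandering trees and then to blossoming trees, invert the second map by a planar closure, and then characterize and count the trees of the subfamily. Our bijection sorts two lists of integers, and its proof is one pigeonhole argument (Proposition~\ref{chain}). We have not found this description in the literature. The last step, from chains to words, is a non-recursive form of Aval's argument.

\section{Binary trees, interval-posets and conventions}\label{sec_conv}

A \emph{segment} is a set of consecutive integers $[i,j]$; it is empty if $j<i$. The \emph{vertices} of a binary tree $T$ of size $n$ are its inner vertices, labelled $1,\dots,n$ in in-order (left subtree, root, right subtree). We write $x\lhd_T y$, and say that $x$ is \emph{below} $y$, if $x=y$ or $x$ is a descendant of $y$. The \emph{subtree} of $y$ is the set of vertices below $y$. Two properties of this labelling are used throughout.
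\begin{itemize}
\item[(a)] Every subtree is a segment.
\item[(b)] Every nonempty segment of $[1,n]$ contains a vertex whose subtree contains the whole segment, namely the nearest common ancestor of its two ends.
\end{itemize}

A relation $x\lhd y$ is \emph{increasing} if $x<y$ and \emph{decreasing} if $x>y$. The sets of such relations in $T$ are $\Inc(T)$ and $\Dec(T)$. The Tamari order is generated by replacing a subtree $((A,B),C)$ with $(A,(B,C))$. The following description of it is classical \cite{huang_tamari,cpp}.

\begin{proposition}\label{order}
For $S,T\in\Tam_n$, the conditions $S\leqslant T$, $\Dec(S)\subseteq\Dec(T)$ and $\Inc(T)\subseteq\Inc(S)$ are equivalent.
\end{proposition}

An \emph{interval-poset} of size $n$ is a partial order $\lhd$ on $[1,n]$ in which every set $D(v)=\{x : x\lhd v\}$ is a segment. For any two trees $S,T\in\Tam_n$, comparable or not, let $P(S,T)$ be the reflexive relation given by $\Dec(S)\cup\Inc(T)$.

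\begin{theorem}[Ch\^atel, Pons {\cite[Theorem 2.8]{pons_chatel}}]\label{cp}
The map $[S,T]\mapsto P(S,T)$ is a bijection from the intervals of $\Tam_n$ to the interval-posets of size $n$.
\end{theorem}

By Proposition~\ref{order}, a tree $t$ lies in $[S,T]$ exactly when $\lhd_t$ contains $P(S,T)$.

Call $(x,y)$ a \emph{conflict} of $(S,T)$ if $x<y$, $y\lhd_S x$ and $x\lhd_T y$. The next lemma is known; compare the flawed pairs of \cite{ffn}.

\begin{lemma}\label{conflict}
The following are equivalent: $S\leqslant T$; the relation $P(S,T)$ is an interval-poset; the pair $(S,T)$ has no conflict.
\end{lemma}
\begin{proof}
The first implies the second by Theorem~\ref{cp}, and the second implies the third by antisymmetry. If $S\not\leqslant T$, there are $x<y$ such that $y$ is below $x$ in $S$ but not in $T$. By (b), some $z\in[x,y]$ is above both $x$ and $y$ in $T$, and $z\neq x$. By (a) we have $z\lhd_S x$, so $(x,z)$ is a conflict.
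\end{proof}

\begin{lemma}\label{subtree}
A nonempty segment $[i,j]\subseteq[1,n]$ is a subtree of $T$ if and only if
\[
(i=1\ \text{ or }\ j\lhd_T i-1)\qquad\text{and}\qquad(j=n\ \text{ or }\ i\lhd_T j+1).
\]
In that case all its elements are below $i-1$ if $i>1$, and below $j+1$ if $j<n$.
\end{lemma}
\begin{proof}
Let $[i,j]$ be a subtree with $j<n$. The vertex given by (b) for $[i,j+1]$ cannot lie in $[i,j]$, so it is $j+1$. The argument for $i-1$ is symmetric. Conversely, assume the two conditions and let $z$ be given by (b) for $[i,j]$. By (a), $z$ is strictly below those of $i-1$ and $j+1$ that are vertices. Its subtree contains neither of them, so it equals $[i,j]$.
\end{proof}

\section{Exceptional intervals}\label{sec_exc}

\begin{definition}
An interval-poset is \emph{exceptional} if no element $y$ is covered both by some $x<y$ and by some $z>y$.
\end{definition}

\begin{lemma}\label{forest}
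An interval-poset is exceptional if and only if any two elements above a common element are comparable.
\end{lemma}
\begin{proof}
Two elements above $y$ and on the same side of $y$ are comparable, because the sets $D(v)$ are segments. So $y$ has at most one cover on each side, and being exceptional means that every element has at most one cover. This says that the elements above any given one form a chain.
\end{proof}

Hence the restriction of an exceptional interval-poset to a segment is exceptional, and the sets $D(m)$, for $m$ maximal, partition $[1,n]$. Moreover, no relation joins the two sides of a maximal element $m$, since the upper element of such a relation would be above $m$.

\subsection{Noncrossing trees and the dendriform operad}

Take a convex polygon with vertices $0,\dots,n$. Its side $\{0,n\}$ is the base, and the side $\{i-1,i\}$ gets the number $i$. We identify a chord $\{a,b\}$, $a<b$, with the segment $[a+1,b]$ of sides that it cuts off from the base. A \emph{noncrossing tree} is a spanning tree made of pairwise noncrossing chords. For an interval-poset $P$, let $G_P$ be the graph whose edges are the segments $D(v)$. The following bijection is due to \cite[Section 5.1]{chnt}, and we include a proof.

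\begin{proposition}\label{nct}
The map $P\mapsto G_P$ is a bijection from exceptional interval-posets of size $n$ to noncrossing trees on $\{0,\dots,n\}$.
\end{proposition}
\begin{proof}
We use induction, the case $n=0$ being trivial. Let $P$ be exceptional, let $m$ be the maximal element above $n$, and write $D(m)=[a+1,n]$. There is no relation between any two of the segments $[1,a]$, $[a+1,m-1]$ and $[m+1,n]$. So $P$ amounts to integers $0\leqslant a<m\leqslant n$ and three arbitrary exceptional interval-posets on these segments.

Let $N$ be a noncrossing tree and $a$ the least neighbour of $n$. No edge passes over $a$, so $N$ induces trees on $[0,a]$ and $[a,n]$. Deleting $\{a,n\}$ cuts the second into two components. As they do not cross, their vertex sets are $[a,m-1]$ and $[m,n]$ for some $m$. So $N$ amounts to integers $0\leqslant a<m\leqslant n$ and three arbitrary noncrossing trees on $[0,a]$, $[a,m-1]$ and $[m,n]$. Since $D(m)$ is the chord $\{a,n\}$, the map $P\mapsto G_P$ matches the two decompositions.
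\end{proof}

The inverse map $N\mapsto P_N$ is the one of \cite{chnt,rognerud}: the edges are ordered by inclusion, and each is labelled by the only side that it contains and no smaller edge contains.

For a segment $I$, put $u(I)=\sum_{i\in I}u_i$, where the $u_i$ are indeterminates. Chapoton \cite[Sections 3 and 5.2]{chapoton_mould} embeds the dendriform operad, whose basis is the set of binary trees, and the noncrossing trees in the operad of moulds by
\[
\psi(t)=\prod_{I\text{ subtree of }t}\frac1{u(I)},\qquad
\phi(N)=\prod_{I\text{ edge of }N}\frac1{u(I)}.
\]
The linear map $\psi$ is injective, and the image $\Theta(N)$ of $N$ in the dendriform operad is the element with $\psi(\Theta(N))=\phi(N)$.

\begin{theorem}\label{theo_dend}
Let $N$ be a noncrossing tree and let $[S,T]$ be the interval whose interval-poset is $P_N$. Then $\Theta(N)=\sum_{t\in[S,T]}t$.
\end{theorem}
\begin{proof}
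For $P$ exceptional, put $f_P=\prod_v 1/u(D(v))$, so that $\phi(N)=f_{P_N}$. We must show that $f_P$ is the sum of $\psi(t)$ over the trees $t$ whose order contains $P$. This is clear for $n=0$, and we argue by induction, as for the hook length formula \cite[Section 5.1.4]{knuth}.

The root of such a tree is a maximal element $m$ of $P$. Let $P_{<m}$ and $P_{>m}$ be the restrictions of $P$ to the two sides of $m$, with their labels kept. No relation joins them. So a tree with root $m$ contains $P$ exactly when its left and right subtrees contain $P_{<m}$ and $P_{>m}$, and also $f_{P_{<m}}f_{P_{>m}}=u(D(m))f_P$. Therefore
\[
\sum_t\psi(t)=\sum_{m\text{ maximal}}\frac{f_{P_{<m}}f_{P_{>m}}}{u([1,n])}
=f_P\sum_{m\text{ maximal}}\frac{u(D(m))}{u([1,n])}=f_P.\qedhere
\]
\end{proof}

\subsection{Noncrossing partitions}

Let $\pi_T$ be the partition of $[1,n]$ obtained by putting each vertex of $T$ in the same block as its right child. The block of the root contains $n$, and the left subtrees of its elements fill the gaps that it leaves in $[1,n]$. A noncrossing partition likewise consists of a block containing $n$ and an arbitrary noncrossing partition of each gap. By induction, $T\mapsto\pi_T$ is a bijection onto the noncrossing partitions, which we order by refinement.

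Let $\rho_T(v)$ be the largest element of the subtree of $v$. It is reached from $v$ by following right children, so it is also the largest element of the block of $v$. Thus $\pi_S\leqslant\pi_T$ if and only if
\begin{equation}\label{eq_nc}
\rho_T(\rho_S(x))=\rho_T(x)\qquad\text{for all }x.
\end{equation}
This equation gives $\rho_S(x)\leqslant\rho_T(x)$ for all $x$, hence $S\leqslant T$. So every interval of noncrossing partitions induces an interval of $\Tam_n$.

\begin{theorem}\label{theo_nc}
An interval $[S,T]$ is induced by an interval of noncrossing partitions, that is, $\pi_S\leqslant\pi_T$, if and only if $P=P(S,T)$ is exceptional.
\end{theorem}
\begin{proof}
Recall that every relation of $P$ holds in $T$, and note that $\rho_S(x)=\max D(x)$.

Suppose that \eqref{eq_nc} fails at $x$, and put $y=\rho_S(x)$ and $z=\rho_T(y)+1$. As $y\lhd_T x$, the failure means $z\leqslant\rho_T(x)$, so $z$ is strictly below $x$ in $T$. In $P$, the element $y$ is below $x$, and it is below $z$ by Lemma~\ref{subtree}. But $z$ is not below $x$ in $P$, since $z>\max D(x)$, and $x$ is not below $z$ in $P$, since it is not so in $T$. By Lemma~\ref{forest}, $P$ is not exceptional.

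Conversely, suppose that $x<y<z$, where $x$ and $z$ are above $y$ and incomparable in $P$. In $T$ they are ancestors of $y$, hence comparable. An increasing relation of $T$ belongs to $P$, so $z\lhd_T x$. The vertex $w=\rho_S(x)$ satisfies $y\leqslant w<z$, so it is in the left subtree of $z$ in $T$. Hence $\rho_T(w)<z\leqslant\rho_T(x)$, and \eqref{eq_nc} fails.
\end{proof}

\section{New and modern intervals}\label{sec_new}

\subsection{The rise}

Leaves are numbered from $1$, left to right, so that a subtree $[i,j]$ carries the leaves $i,\dots,j+1$. We write $T\circ_iT'$ for the tree obtained by grafting $T'$ on the $i$-th leaf of $T$, and $Y$ for the tree of size $1$.

The \emph{rise} $\Ri(P)$ of a reflexive relation $P$ on $[1,n]$ is the reflexive relation on $[1,n+1]$ that has the same decreasing relations as $P$, and an increasing relation $x+1\lhd y+1$ for each increasing relation $x\lhd y$ of $P$. The tree $Y\circ_1S$ is $S$ with a new root $n+1$. The tree $Y\circ_2T$ is $T$, with labels increased by $1$, and a new root $1$. Hence, for all $S,T\in\Tam_n$,
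\begin{equation}\label{eq_rise}
\Ri(P(S,T))=P(Y\circ_1S,\,Y\circ_2T).
\end{equation}
For $k\geqslant0$, call $(x,y)$ a \emph{$k$-conflict} of $(S,T)$ if
\[
x<y,\qquad y\lhd_S x\qquad\text{and}\qquad x-k\lhd_T y-k.
\]
Iterating \eqref{eq_rise} and applying Lemma~\ref{conflict} gives the following.

\begin{lemma}\label{kconflict}
The relation $\Ri^k(P(S,T))$ is an interval-poset if and only if $(S,T)$ has no $k$-conflict.
\end{lemma}

\begin{definition}
An interval-poset is \emph{modern} if there are no $x<y<z$ with $x\lhd y$ and $z\lhd y$.
\end{definition}

\begin{lemma}\label{modern}
An interval-poset is modern if and only if its rise is an interval-poset.
\end{lemma}
\begin{proof}
A forbidden triple gives $y-1\lhd y$ and $y+1\lhd y$, so $(y,y+1)$ is a $1$-conflict. Conversely, a $1$-conflict $(x,y)$ gives $y-1\lhd x$ and $x\lhd y-1$, because the sets $D(v)$ are segments. Then $y=x+1$, and $x-1,x,x+1$ is a forbidden triple.
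\end{proof}

\subsection{Characterization of new intervals}

An interval is \emph{new} if it is not of the form $[S_1\circ_iS_2,\,T_1\circ_iT_2]$ for two intervals $[S_1,T_1]$ and $[S_2,T_2]$ of positive size. An interval-poset of size $n$ is \emph{new} if it has no increasing relation $1\lhd x$, no decreasing relation $n\lhd x$, and no pair of relations $j\lhd i$ and $i+1\lhd j+1$ with $i<j$.

\begin{theorem}\label{theo_new}
Let $n\geqslant1$, let $[S,T]$ be an interval of $\Tam_n$, and let $P=P(S,T)$. The following are equivalent.
\begin{enumerate}
\item The interval $[S,T]$ is new.
\item The interval-poset $P$ is new.
\item We have $S=Y\circ_1S_1$ and $T=Y\circ_2T_1$ for an interval $[S_1,T_1]$ of $\Tam_{n-1}$.
\item The poset $P$ is the rise of a modern interval-poset.
\end{enumerate}
In particular, the rise is a bijection from the modern interval-posets of size $n-1$ to the interval-posets of the new intervals of $\Tam_n$.
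\end{theorem}
\begin{proof}
$(1)\Leftrightarrow(2)$. As noted by Chapoton \cite{chapoton_interval}, the interval fails to be new exactly when some segment $[i,j]\neq[1,n]$ is a subtree of both $S$ and $T$. Indeed, a grafting produces such a segment. Conversely, cutting it off both trees gives two intervals, because the inclusion $\Dec(S)\subseteq\Dec(T)$ survives restriction to the segment and to its complement.

Since $\Dec(S)\subseteq\Dec(T)$ and $\Inc(T)\subseteq\Inc(S)$, Lemma~\ref{subtree} says that $[i,j]$ is a subtree of both trees if and only if
\[
(i=1\ \text{ or }\ j\lhd_P i-1)\qquad\text{and}\qquad(j=n\ \text{ or }\ i\lhd_P j+1).
\]
The cases $i=1$, $j=n$ and $1<i\leqslant j<n$ are the three configurations forbidden in a new interval-poset.

$(2)\Leftrightarrow(3)$. The first two configurations are absent exactly when $1$ is the root of $T$ and $n$ is the root of $S$, that is, when $T=Y\circ_2T_1$ and $S=Y\circ_1S_1$ for some trees $S_1,T_1$. By \eqref{eq_rise}, the third configuration is then a conflict of $(S_1,T_1)$. Apply Lemma~\ref{conflict}.

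$(3)\Leftrightarrow(4)$. By \eqref{eq_rise} and Theorem~\ref{cp}, condition (3) says that $P$ is the rise of an interval-poset. That interval-poset is modern by Lemma~\ref{modern}.

The last assertion follows from Lemma~\ref{modern} and the injectivity of the rise.
\end{proof}

\section{Infinitely modern intervals}\label{sec_inf}

\begin{definition}
An interval-poset $P$ is \emph{infinitely modern} if all the rises $\Ri^k(P)$, $k\geqslant1$, are interval-posets.
\end{definition}

By Theorem~\ref{cp} and Lemmas~\ref{conflict} and~\ref{kconflict}, we have to count the pairs $(S,T)$ of trees of size $n$ that have no $k$-conflict for any $k\geqslant0$.

Let $n\geqslant1$ and let $S,T\in\Tam_n$ be arbitrary. List the subtrees of $T$ as $B_1,\dots,B_n$, taking their roots in post-order (left subtree, right subtree, root). List the subtrees of $S$ as $A_1,\dots,A_n$ in the mirrored order (right subtree, left subtree, root). Each vertex comes after its descendants, so $|A_s|\leqslant s$ and $|B_s|\leqslant s$. Put
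\[
l_s=\min A_s,\qquad r_s=\max B_s,\qquad J_s=[l_s,r_s].
\]

We use the classical reverse Polish notation \cite[Section 5.3]{stanley}. Read a $d$-ary tree in post-order, writing $\la$ for a leaf and $\lb$ for an inner vertex. This is a bijection from the trees with $n$ inner vertices to the words with $(d-1)n+1$ letters $\la$ and $n$ letters $\lb$ in which every nonempty prefix satisfies $\#\la>(d-1)\,\#\lb$.

\begin{lemma}\label{code}
The map $T\mapsto(r_s)$ is a bijection from $\Tam_n$ to the sequences $r_1\leqslant\dots\leqslant r_n\leqslant n$ with $r_s\geqslant s$. The map $S\mapsto(l_s)$ is a bijection from $\Tam_n$ to the sequences $l_1\geqslant\dots\geqslant l_n\geqslant1$ with $l_s\leqslant n+1-s$.
\end{lemma}
\begin{proof}
In the word of $T$, the $s$-th letter $\lb$ is preceded by $r_s+1$ letters $\la$, and the prefix condition reads $r_s\geqslant s$. The second statement is the mirror image of the first.
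\end{proof}

So $(l_s)$ is the sorted list of left ends of the subtrees of $S$, and $(r_s)$ is the sorted list of right ends of the subtrees of $T$. In particular $J_1\subseteq\dots\subseteq J_n=[1,n]$.

\begin{proposition}\label{chain}
The pair $(S,T)$ has no $k$-conflict for any $k\geqslant0$ if and only if $|J_s|\geqslant s$ for all $s$.
\end{proposition}
\begin{proof}
Let $(x,y)$ be a $k$-conflict and put $s=y-x$. In $S$, the $s$ vertices $x+1,\dots,y$ have their subtrees to the right of $x$, so $l_s>x$. In $T$, the $s$ vertices $x-k,\dots,y-k-1$ have their subtrees to the left of $y-k$, so $r_s<y$. Hence $|J_s|<s$.

Conversely, let $s$ be minimal with $|J_s|<s$. If $s=1$, then $r_1<l_1$. Lemma~\ref{subtree} gives $l_1\lhd_S l_1-1$ and $r_1\lhd_T r_1+1$, which is a $k$-conflict for $k=l_1-r_1-1$.

If $s>1$, then $J_s\supseteq J_{s-1}$ has exactly $s-1$ elements. For $t<s$, the segments $A_t$ and $J_t$ have the same left end and $|A_t|\leqslant t\leqslant|J_t|$, so $A_t\subseteq J_t\subseteq J_s$. The roots of $A_1,\dots,A_{s-1}$ therefore use up all of $J_s$, and the root of $A_s$ lies outside it. As $A_s$ starts at $l_s$, it contains $r_s+1$. By symmetry, $B_s$ contains $l_s-1$. Lemma~\ref{subtree} now gives $r_s+1\lhd_S l_s-1$ and $l_s-1\lhd_T r_s+1$, which is a $0$-conflict.
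\end{proof}

\begin{theorem}\label{theo_inf}
The map $P(S,T)\mapsto(J_1,\dots,J_n)$ is a bijection from the infinitely modern interval-posets of size $n$ to the chains of segments
\[
J_1\subseteq\dots\subseteq J_n=[1,n]\qquad\text{with }|J_s|\geqslant s\text{ for all }s.
\]
These chains are in bijection with the ternary trees with $n$ inner vertices. Hence there are $\frac1{2n+1}\binom{3n}{n}$ infinitely modern interval-posets of size $n$.
\end{theorem}
\begin{proof}
The count is trivial for $n=0$, so let $n\geqslant1$. The endpoints of such a chain satisfy the conditions of Lemma~\ref{code}, so they come from a unique pair $(S,T)$. Proposition~\ref{chain} then gives the first bijection.

Now shrink the chain from $J_n$ to $J_1$, and record the number of points lost on each side in the word
\[
\la\la\la\;w_{n-1}\cdots w_1\;\lb^{|J_1|},\qquad
w_s=\lb^{\,l_s-l_{s+1}}\;\la\;\lb^{\,r_{s+1}-r_s}\;\la .
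\]
It has $2n+1$ letters $\la$ and $n$ letters $\lb$. Just before the last letter of $w_s$, we have read $2(n-s)+2$ letters $\la$ and $n-(r_s-l_s+1)$ letters $\lb$. At that point the condition $\#\la>2\,\#\lb$ is equivalent to $r_s-l_s+1\geqslant s$. When this holds, the condition also holds earlier in $w_s$, where $\#\la\geqslant2(n-s)+1$ and $\#\lb\leqslant n-s$. So the word is that of a ternary tree.

Conversely, the word of a ternary tree begins with $\la\la\la$, and its other $2n-2$ letters $\la$ cut it uniquely into the above form. The exponents define the $l_s$ and $r_s$ from $l_n=1$ and $r_n=n$, and the prefix condition gives $|J_s|\geqslant s$. The last exponent is $|J_1|$ because there are $n$ letters $\lb$ in all.
\end{proof}

For example, the interval-poset of size $3$ with relations $2\lhd1$ and $2\lhd3$ has $(l_s)=(2,1,1)$ and $(r_s)=(2,3,3)$. Its chain is $\{2\}\subseteq[1,3]\subseteq[1,3]$, and its word is $\la\la\la\,\la\la\,\lb\la\lb\la\,\lb$.

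\begin{remark}
The refinements in \cite{rognerud} can be read on $J_1$. By Lemma~\ref{subtree}, $l_1$ is the largest $i$ with $i\lhd i-1$ (or $1$ if there is none), and $r_1$ is the smallest $i$ with $i\lhd i+1$ (or $n$ if there is none). These are Rognerud's statistics $\mathrm{dr}$ and $\mathrm{ir}$. When $S\leqslant T$, the case $s>1$ in the proof of Proposition~\ref{chain} cannot occur, so the interval is infinitely modern if and only if $l_1\leqslant r_1$. Outside its final run, our word has $l_1-1$ letters $\lb$ that follow an odd number of letters $\la$, and $n-r_1$ that follow an even number. These are the two statistics of Aval \cite{aval}.
\end{remark}

\end{document}
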